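\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cC}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Dimension-free colourings of Pauli observables]{Commutation Graphons and Dimension-Free Colourings of Pauli Observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Pauli strings whose expectation in a quantum state is at least $\epsilon$ in modulus have an anticommutation graph of fractional chromatic number at most $4\epsilon^{-3}e^{1/(2\epsilon^2)}$, whatever the number $n$ of qubits. This settles the qualitative form of a conjecture of King, Gosset, Kothari and Babbush, whose quantitative form $O(\epsilon^{-2})$ was recently refuted. The previous general bound was $n^{O(1/\epsilon^2)}$. We also prove the bound $(2/\epsilon)^{O(\log^2 n)}$, which is quasi-polynomial in $n/\epsilon$. For the law that the graphon central limit theorem attaches to a weighted commutation graph, we show that a heavy Gaussian tail forces a heavy clique. As an application, any $M$ Pauli expectations can be learned to constant precision from $O(\log M)$ copies of the state by Clifford measurements on at most two copies at a time.
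\end{abstract}

\maketitle

\section{Introduction}

Two Pauli strings either commute or anticommute, and much of the behaviour of a family of them is governed by the graph that records which is the case. A commuting family is classical: one Clifford circuit measures all of its members, and they can all have expectation $\pm1$. In an anticommuting family, the squared expectations add up to at most one. It is natural to ask whether a family whose members all have large expectation in the same state must be made of a few commuting pieces.

This question arose in shadow tomography. Bell measurements on two copies of an unknown $n$-qubit state $\rho$ reveal the moduli $|\tr(\rho P)|$ for all Pauli strings $P$ \cite{HKP}. It then remains to find the signs on
\[
B_\epsilon(\rho)=\{P:\ |\tr(\rho P)|\ge\epsilon\}.
\]
King, Gosset, Kothari and Babbush \cite{KGKB} reduced this task to fractionally colouring the anticommutation graph of $B_\epsilon(\rho)$. Let $\chi(n,\epsilon)$ be the largest fractional chromatic number of such a graph. They proved $\chi(n,\epsilon)\le n^{O(1/\epsilon^2)}$ and conjectured that the dimension plays no role, in the form $\chi(n,\epsilon)=O(\epsilon^{-2})$ \cite[Conjecture~13]{KGKB}.

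Stempin, Llorens and Huber \cite{SLH} showed that the exponent $2$ is too small, and left open whether a larger one works. The conjectured bound has been reported for product states \cite{Senge}. The relation of fractional colourings to optimal tomography and to joint measurability is studied in \cite{CGY,XYWKWS,MFP}. As far as we know, it was open whether $\sup_n\chi(n,\epsilon)$ is finite for every $\epsilon>0$, and no bound subexponential in $n$ was available at precision $\epsilon=n^{-1/2}$. We prove finiteness, and we prove a quasi-polynomial bound at every inverse polynomial precision.

The problem can be restated in terms of the central limit theorem of C\'ebron, Santos and Youssef \cite{CSY}. There, the moments of a sum of partially commuting variables are expressed as homomorphism densities of crossing graphs in a graphon, and the coefficients of the sum act as node weights. We use the following special case.

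The \emph{commutation graph} $g$ of Pauli strings $P_1,\dots,P_N$ has vertex set $[N]$ and joins $i\ne j$ when $P_iP_j=P_jP_i$. Its complement $\bar g$ is the anticommutation graph. Given a probability vector $\alpha$ on $[N]$, cut $[0,1]$ into intervals $J_i$ of length $\alpha_i$. Let the graphon $w=w_{g,\alpha}$ equal $1$ on $J_i\times J_j$ if $P_i$ and $P_j$ commute, and $-1$ otherwise. The central limit law $\mu_w$ of \cite{CSY} is symmetric, with
\begin{equation}\label{eq:moments}
\int x^{2p}\,d\mu_w=\sum_{\pi\in \mathcal P_2(2p)}t(f_\pi,w),\qquad
t(f,w)=\int_{[0,1]^{V(f)}}\prod_{uv\in E(f)}w(x_u,x_v)\,dx .
\end{equation}
Here $\mathcal P_2(2p)$ is the set of pair partitions of $[2p]$, and the graph $f_\pi$ joins two blocks of $\pi$ when they cross. We compare the two parameters
\[
\sigma(g,\alpha)=\lim_{p\to\infty}\left(\frac{\int x^{2p}\,d\mu_w}{(2p-1)!!}\right)^{1/(2p)},
\qquad
\omega(g,\alpha)=\max_{K\text{ clique of }g}\ \sum_{i\in K}\alpha_i .
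\]
The first is the width of the Gaussian tail of $\mu_w$. We shall see that it is at least $\epsilon$ for every weighting of $B_\epsilon(\rho)$. The second describes fractional colourings. Indeed, $\chi_f(\bar g)$ is the least $\chi$ for which some random clique of $g$ contains each vertex with probability at least $1/\chi$, so the minimax theorem gives
\begin{equation}\label{eq:duality}
1/\chi_f(\bar g)=\min_\alpha\omega(g,\alpha).
\end{equation}
It therefore suffices to show that a heavy Gaussian tail can only be produced by a heavy clique.

The comparison is expressed through the even convex function
\[
\varphi(a)=c\int_0^{|a|}e^{-1/(2u^2)}\,du,
\]
where $c$ is chosen so that $\varphi(1)=1$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $P_1,\dots,P_N$ be Pauli strings with commutation graph $g$, and let $\rho$ be a state. There is a random clique $K$ of $g$ such that
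\[
\Prob(i\in K)\ge\varphi\big(\tr(\rho P_i)\big)\qquad\text{for every }i\in[N].
\]
In particular, for all $n\ge1$ and $0<\epsilon\le1$,
\[
\chi(n,\epsilon)\le4\epsilon^{-3}e^{1/(2\epsilon^2)}.
\]
\end{theorem}

The usual bound on Pauli expectations in terms of the Lov\'asz number \cite{HO,XSW} cannot give such a statement; see Example~\ref{ex:FR}.

When $g$ is complete, $\mu_w$ is the standard Gaussian law and $\sigma=\omega=1$. When $g$ has no edges and $\alpha$ is uniform, $\sigma^2=\omega=1/N$. In general the ratio $\sigma^2/\omega$ is unbounded \cite{SLH}. Nevertheless, the two parameters always tend to zero together.

\begin{proposition}\label{prop:tail}
For every weighted commutation graph $(g,\alpha)$,
\[
\varphi\big(\sigma(g,\alpha)\big)\le\omega(g,\alpha)\le\sigma(g,\alpha)^2 .
\]
\end{proposition}

For small $\epsilon$, we can trade the exponential dependence on $1/\epsilon$ for a mild dependence on the dimension.

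\begin{theorem}\label{thm:quasi}
There is an absolute constant $C$ such that, for all $n\ge1$ and $0<\epsilon\le1$,
\[
\chi(n,\epsilon)\le(2/\epsilon)^{C\log^2(2n)}.
\]
\end{theorem}

We do not obtain a bound $O(\epsilon^{-\kappa})$ with an absolute exponent, so that question of \cite{SLH} remains open. We also make no claim that the colourings can be computed efficiently.

Section~\ref{sec:graphon} identifies $\sigma$ from \eqref{eq:moments}. This turns the hypothesis on the state into a property of the weighted graph, so that both the state and the Pauli strings may be changed. In Section~\ref{sec:main} we change the state by weak measurements and prove Theorem~\ref{thm:main}. That argument is in the spirit of the Motzkin--Straus theorem \cite{MS} and of stochastic localization \cite{Eldan}. In Section~\ref{sec:quasi} we repeatedly move a heavy part of the graph onto fewer qubits and prove Theorem~\ref{thm:quasi}. There we rely on the theorem and the method of Gowers, Green, Manners and Tao \cite{GGMT}. Section~\ref{sec:clifford} contains applications to Clifford measurements, and Section~\ref{sec:examples} contains examples.

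\section{The Gaussian tail of $\mu_w$ and first properties}\label{sec:graphon}

\subsection{Preliminaries}
A Pauli string on $n$ qubits is a tensor product of $n$ matrices, each the identity or one of the three Pauli matrices. It is a self-adjoint unitary. Families of Pauli strings may contain repetitions. A state is a density matrix, and $\tau=2^{-n}\tr$ is the normalized trace.

Pauli strings are labelled by the vectors of $\F_2^{2n}$. Up to phases, multiplying strings adds their labels, and only the string with label $0$ has nonzero trace. Two strings commute exactly when their labels are orthogonal for the standard symplectic form.

Suppose that the labels of a family lie in a subspace $U$. The quotient $U/(U\cap U^\perp)$ is a nondegenerate symplectic space, so it is isometric to $\F_2^{2n'}$ for some $n'\le\frac12\dim U$. Hence the commutation graph of the family is also the commutation graph of a family on $n'$ qubits.

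\subsection{Matrix representation of $\mu_w$}
The following is a finite version of the mixed $q$-Gaussian model in \cite[Section~6]{CSY}. Models with commutation signs go back to Speicher \cite{Speicher}.

\begin{proposition}\label{prop:model}
Let $P_1,\dots,P_N$ have commutation graph $g$, and let $\xi_1,\dots,\xi_N$ be independent standard Gaussian variables. With respect to $\E\tau$, the random matrix
\[
S(\xi)=\sum_{i}\sqrt{\alpha_i}\,\xi_iP_i
\]
has law $\mu_{w_{g,\alpha}}$. Moreover, the limit defining $\sigma(g,\alpha)$ exists, and
\begin{equation}\label{eq:sigma}
\sigma(g,\alpha)^2=\max_\rho\sum_i\alpha_i\tr(\rho P_i)^2 .
\end{equation}
\end{proposition}

\begin{proof}
The odd moments vanish by symmetry. By Wick's formula, $\E\tau(S(\xi)^{2p})$ is a sum over pairings $\pi$ and maps $\phi$ from the blocks of $\pi$ to $[N]$. The summand is $\prod_{u\in\pi}\alpha_{\phi(u)}$ times the normalized trace of the word having $P_{\phi(u)}$ at both positions of each block $u$. Bring the two letters of a block together and cancel them, one block at a time. This produces one commutation sign for each crossing. The sum over $\phi$ is therefore $t(f_\pi,w_{g,\alpha})$, in agreement with \eqref{eq:moments}.

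Write $\xi=|\xi|\theta$, with $\theta$ uniform on the sphere and independent of $|\xi|$. The ratio $\E|\xi|^{2p}/(2p-1)!!$ lies between $1$ and a polynomial in $p$. Also,
\[
2^{-n}\|S(\theta)\|^{2p}\le\tau(S(\theta)^{2p})\le\|S(\theta)\|^{2p}.
\]
It follows that $\sigma(g,\alpha)=\max_\theta\|S(\theta)\|=\max_\rho\max_\theta\tr(\rho S(\theta))$. Maximizing over $\theta$ gives \eqref{eq:sigma}.
\end{proof}

\subsection{First properties}
The right-hand side of \eqref{eq:sigma} is known as the weighted commutation index, or beta number. Its dependence on the graph alone, which is immediate from \eqref{eq:moments}, was established in \cite{HO,XSW}.

\begin{corollary}\label{cor:first}
Let $P_1,\dots,P_N$ be any family with commutation graph $g$.
\begin{enumerate}
\item If all $P_i$ belong to $B_\epsilon(\rho)$, then $\sigma(g,\alpha)\ge\epsilon$ for every $\alpha$.
\item For every $\alpha$,
\[
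\sigma(g,\alpha)^2\le\max_{s\in\{\pm1\}^N}\Big\|\sum_is_i\alpha_iP_i\Big\|\le\sigma(g,\alpha).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion follows from \eqref{eq:sigma}. The middle term in the second equals $\max_\rho\sum_i\alpha_i|\tr(\rho P_i)|$. The bounds follow from $|\tr(\rho P_i)|\le1$ and the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The function $\varphi$ is smooth on $\R$, has $\varphi''(a)>0$ for $a\ne0$, and satisfies
\begin{equation}\label{eq:ode}
a\varphi'(a)=a^4\varphi''(a).
\end{equation}
The next lemma says that replacing the square in \eqref{eq:sigma} by $\varphi$ gives exactly the clique weight.

\begin{lemma}\label{lem:MS}
For Pauli strings $P_1,\dots,P_N$ with commutation graph $g$, and every $\alpha$,
\[
\max_\rho\sum_i\alpha_i\,\varphi\big(\tr(\rho P_i)\big)=\omega(g,\alpha).
\]
\end{lemma}

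\begin{proof}
We may discard the indices of weight zero. Denote the sum by $\Phi(\rho)$. A common eigenvector of the strings in a heaviest clique shows that $\max\Phi\ge\omega(g,\alpha)$.

For the converse, let $\rho$ be a maximizer and put $a_i=\tr(\rho P_i)$. If $|a_i|=1$, then $P_i\rho P_i=\rho$. Consequently,
\begin{equation}\label{eq:exclusion}
|a_i|=1\ \text{ and }\ P_iP_j=-P_jP_i\quad\Longrightarrow\quad a_j=0 .
\end{equation}
In particular, $\{i:|a_i|=1\}$ is a clique. It is therefore enough to show that every $a_i$ lies in $\{-1,0,1\}$.

Suppose not. Among the indices with $0<|a_j|<1$, choose $j$ with $|a_j|$ largest. By \eqref{eq:exclusion},
\begin{equation}\label{eq:largest}
|a_i|\le|a_j|\qquad\text{whenever $P_i$ anticommutes with $P_j$}.
\end{equation}
We measure $P_j$ weakly. For small $s>0$, set
\[
M_\pm=\Big(\frac{1\pm sP_j}{2}\Big)^{1/2},\qquad
p_\pm=\frac{1\pm sa_j}{2},\qquad
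\rho_\pm=\frac{M_\pm\rho M_\pm}{p_\pm}.
\]
Let $\rho'$ be the random state equal to $\rho_\pm$ with probability $p_\pm$. Put $A_i=\tr(\rho'P_i)$ and $\Delta_i=\E\varphi(A_i)-\varphi(a_i)$. Maximality of $\rho$ gives
\begin{equation}\label{eq:max}
\sum_i\alpha_i\Delta_i\le0 .
\end{equation}
Since $A_i-a_i=O(s)$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\Delta_i=\varphi'(a_i)\,\E(A_i-a_i)+\tfrac12\varphi''(a_i)\,\E(A_i-a_i)^2+O(s^3).
\end{equation}

Suppose that $P_i$ commutes with $P_j$. Then $M_+P_iM_++M_-P_iM_-=P_i$, so $\E A_i=a_i$. Jensen's inequality gives $\Delta_i\ge0$. For $i=j$ we have, more precisely,
\[
A_j-a_j=\pm\frac{s(1-a_j^2)}{1\pm sa_j},
\qquad\text{so}\qquad
\Delta_j=\frac{s^2}{2}\varphi''(a_j)(1-a_j^2)^2+O(s^3).
\]
The coefficient of $s^2$ is strictly positive.

Suppose that $P_i$ anticommutes with $P_j$. Then
\[
M_\pm P_iM_\pm=M_\pm M_\mp P_i=\tfrac12\sqrt{1-s^2}\,P_i,
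\qquad\text{so}\qquad
A_i=\frac{a_i\sqrt{1-s^2}}{1\pm sa_j}.
\]
Hence
\[
\E(A_i-a_i)=-\tfrac12a_is^2+O(s^4),\qquad \E(A_i-a_i)^2=a_i^2a_j^2s^2+O(s^3).
\]
Inserting this in \eqref{eq:taylor} and using \eqref{eq:ode}, we obtain
\[
\Delta_i=\frac{s^2}{2}\big(a_i^2a_j^2\varphi''(a_i)-a_i\varphi'(a_i)\big)+O(s^3)
=\frac{s^2}{2}\,a_i^2\varphi''(a_i)\,(a_j^2-a_i^2)+O(s^3).
\]
By \eqref{eq:largest}, the coefficient of $s^2$ is nonnegative.

Altogether $\sum_i\alpha_i\Delta_i\ge bs^2-O(s^3)$ for some $b>0$. This contradicts \eqref{eq:max} for small $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $a_i=\tr(\rho P_i)$. By the minimax theorem and Lemma~\ref{lem:MS},
\[
\max_K\min_i\big(\Prob(i\in K)-\varphi(a_i)\big)
=\min_\alpha\Big(\omega(g,\alpha)-\sum_i\alpha_i\varphi(a_i)\Big)\ge0,
\]
where $K$ ranges over random cliques. This is the first assertion, and it gives $\chi(n,\epsilon)\le1/\varphi(\epsilon)$. The derivative of $u^3e^{-1/(2u^2)}$ is $(1+3u^2)e^{-1/(2u^2)}$, and the normalizing constant $c$ is at least $1$. Therefore
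\begin{equation}\label{eq:philower}
\varphi(\epsilon)\ge\tfrac14\epsilon^3e^{-1/(2\epsilon^2)}\qquad(0<\epsilon\le1),
\end{equation}
which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
The upper bound follows by testing \eqref{eq:sigma} on a common eigenvector of a heaviest clique.

The derivative of $v\mapsto\varphi(\sqrt v)$ is $\frac c2v^{-1/2}e^{-1/(2v)}$, which increases on $(0,1]$. This function is thus convex on $[0,1]$. If $\rho$ attains the maximum in \eqref{eq:sigma}, then Jensen's inequality and Lemma~\ref{lem:MS} give
\[
\varphi(\sigma(g,\alpha))\le\sum_i\alpha_i\varphi\big(\tr(\rho P_i)\big)\le\omega(g,\alpha).\qedhere
\]
\end{proof}

\section{The high-precision case}\label{sec:quasi}

In this section we prove Theorem~\ref{thm:quasi}. We show that if $\sigma(g,\alpha)$ is large, then a substantial part of the weight lies on a subspace of labels of dimension at most $1.8n$. That part of the graph can be realized on at most $0.9n$ qubits, and we iterate.

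Logarithms are in base $2$, and all random variables take finitely many values. We write $H$, $I$ and $D$ for entropy, mutual information and relative entropy. The letter $C$ denotes absolute constants. The \emph{Ruzsa distance} between random vectors $A,B$ in $\F_2^m$ is
\[
d[A;B]=H(A'+B')-\tfrac12H(A)-\tfrac12H(B),
\]
where $A',B'$ are independent copies of $A,B$. It is symmetric, translation invariant and $[0,m]$-valued, and it satisfies the triangle inequality.

We use two results from \cite{GGMT}. The first is the entropic Balog--Szemer\'edi--Gowers lemma \cite[Lemma~A.2]{GGMT}: for any pair $(A,B)$, with $Z=A+B$,
\begin{equation}\label{eq:BSG}
\sum_z\Prob(Z=z)\,d\big[(A|Z=z);(B|Z=z)\big]\le3I(A;B)+2H(Z)-H(A)-H(B).
\end{equation}
The second is the entropic polynomial Freiman--Ruzsa theorem \cite[Theorem~1.8]{GGMT}: for any $A,B$ in $\F_2^m$ there is a subspace $W$ such that
\[
d[A;U_W]+d[B;U_W]\le11\,d[A;B],
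\]
where $U_W$ is uniform on $W$. We have $d[A;U_W]=H(A\bmod W)+\frac12(\dim W-H(A))$ and $H(A)\le H(A\bmod W)+\dim W$. The case $B=A$ therefore gives a subspace with
\begin{equation}\label{eq:PFR}
H(A\bmod W)\le11\,d[A;A],\qquad\dim W\le H(A)+11\,d[A;A].
\end{equation}

Call a pair $(X,Y)$ of random vectors \emph{invariant} if $(X,Y+X)$ has the same law as $(X,Y)$. We obtain such a pair by expanding a moment and replacing every commutation sign by $1$. This resembles the comparison behind \cite[Proposition~1.2]{CSY}.

\begin{lemma}\label{lem:pair}
Let $P_1,\dots,P_N$ be Pauli strings on $n$ qubits with $\sigma(g,\alpha)\ge2^{-\ell}$, where $1\le\ell\le n/16$. Let $\lambda$ be the law of the label of $P_i$ when $i$ has law $\alpha$. There is an invariant pair $(X,Y)$ in $\F_2^{2n}$ with
\[
D(X\|\lambda)+I(X;Y)\le41\ell,\qquad H(Y)\le\tfrac54n+1 .
\]
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:first}, some $Q=\sum_i\pm\alpha_iP_i$ has norm at least $2^{-2\ell}$. Put
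\[
r_k=\lambda^{*2k}(0)=\|\lambda^{*k}\|_2^2 ,
\]
where norms and inner products refer to counting measure. This sequence is nonincreasing and $r_0=1$. In the expansion of $\tau(Q^{2k})$, only words whose labels add up to zero contribute. Hence
\[
r_k\ge\tau(Q^{2k})\ge2^{-n-4\ell k}.
\]
Let $k_0=\lfloor n/(16\ell)\rfloor\ge n/(32\ell)$. Then $r_{k_0}\ge2^{-5n/4}$, so some $0\le k<k_0$ satisfies $\log(r_k/r_{k+1})\le40\ell$.

Set $f=\frac12(\lambda^{*k}+\lambda^{*(k+1)})$ and $z=\langle f,\lambda*f\rangle$. Then $z\ge r_{k+1}/2$ and $\|f\|_2^2\le r_k$. Define an invariant pair by
\[
\Prob(X=x,Y=y)=\lambda(x)f(y)f(x+y)/z .
\]
The law of $Y$ is $q=f\cdot(\lambda*f)/z$, and $X+Y$ has the same law. By Jensen's inequality,
\[
D(X\|\lambda)+I(X;Y)=\E\log\frac{f(X+Y)}{(\lambda*f)(Y)}
=\E\log\frac{f(Y)}{(\lambda*f)(Y)}\le\log\frac{\|f\|_2^2}{z}\le40\ell+1 .
\]
Finally, $f$ and $\lambda*f$ are probability vectors. The inequalities of Jensen and Cauchy--Schwarz give
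\[
H(Y)\le2\log\sum_y\sqrt{q(y)}\le\log(1/z)\le\tfrac54n+1.\qedhere
\]
\end{proof}

We next bring $Y$ close to a uniform distribution on a subspace, without increasing its entropy on average. We use the sum, fibre and endgame operations of \cite{GGMT}, arranged as a polarization process in the manner of Ar\i kan \cite{Arikan}. All copies of $Y$ are attached to the same $X$, which keeps the information about $X$ under control.

A \emph{configuration} is a tuple $\cC=(X,T,R,Y)$, with $X,Y\in\F_2^m$, such that $(X,Y)$ is invariant conditionally on each value of $(T,R)$. Write $Y_{x,t,r}$ for the conditional law of $Y$ given $(X,T,R)=(x,t,r)$. Let $R'$ be a conditionally independent copy of $R$ given $(X,T)$, and define
\begin{align*}
h(\cC)&=H(Y|X,T,R),&\delta(\cC)&=\E\,d[Y_{X,T,R};Y_{X,T,R'}],\\
\gamma(\cC)&=I(X;Y|T,R),&\delta^\circ(\cC)&=\E\,d[Y_{X,T,R};Y_{X,T,R}].
\end{align*}
The triangle inequality gives $\delta^\circ\le2\delta$. The \emph{cost} of $\cC$ is $I(X;T)$. We call $\cC$ \emph{reduced} if $R$ is independent of $(X,T)$.

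\begin{lemma}\label{lem:step}
Let $\cC$ be a reduced configuration with parameters $h,\gamma,\delta$. There are reduced configurations $\widetilde\cC_1,\dots,\widetilde\cC_4$, with the same law of $X$ as $\cC$, such that
\[
\frac14\sum_ih(\widetilde\cC_i)=h,\qquad
\frac14\sum_i\gamma(\widetilde\cC_i)\le\gamma,\qquad
\frac14\sum_i\delta(\widetilde\cC_i)^{1/2}\le0.995\,\delta^{1/2}.
\]
The cost of each $\widetilde\cC_i$ exceeds that of $\cC$ by at most $400\gamma$.
\end{lemma}

\begin{proof}
Let $(R_k,Y_k)$, $1\le k\le4$, be conditionally independent copies of $(R,Y)$ given $(X,T)$, and put $\bar R=(R_1,\dots,R_4)$. A hat will denote conditioning on $(X,T,\bar R)$. Define
\[
L_1=Y_1+Y_2+Y_3+Y_4,\quad L_2=Y_1+Y_2,\quad L_3=Y_1+Y_3,\quad L_4=Y_1,
\]
and
\[
\cC_i=\big(X,\,T,\,(\bar R,L_1,\dots,L_{i-1}),\,L_i\big).
\]
The change of variables is invertible over $\F_2$. Adding $X$ to a single $L_i$ thus amounts to adding $X$ to some of the $Y_k$, which preserves the joint law. Hence each $\cC_i$ is a configuration. By the chain rule and subadditivity,
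\begin{equation}\label{eq:chain}
\sum_ih(\cC_i)=4h,\qquad
\sum_i\gamma(\cC_i)=H(Y_1,\dots,Y_4|T,\bar R)-4h\le4\gamma .
\end{equation}

\emph{Step 1: the average of $\delta$.} Consider the configurations
\[
\cC^-=\big(X,T,(R_1,R_2),Y_1+Y_2\big),\qquad
\cC^+=\big(X,T,(R_1,R_2,Y_1+Y_2),Y_1\big).
\]
We have $h(\cC^-)+h(\cC^+)=2h$ and
\[
\delta(\cC^-)=\hat H(L_1)-h(\cC^-),\qquad
\delta(\cC^+)=\hat H(L_3|L_1,L_2)-h(\cC^+).
\]
Moreover,
\[
2(\delta+h)=\hat H(Y_1+Y_3,Y_2+Y_4)=\hat H(L_1)+\hat H(L_3|L_1).
\]
With $\eta=\hat I(L_2;L_3|L_1)\ge0$, these identities give
\[
\delta(\cC^-)+\delta(\cC^+)=2\delta-\eta .
\]
This computation does not require $\cC$ to be reduced, so it also applies to $\cC^-$ and $\cC^+$. Up to relabelling the conditioning variables, $\cC_1,\dots,\cC_4$ are $\cC^{--},\cC^{-+},\cC^{+-},\cC^{++}$. Therefore
\begin{equation}\label{eq:average}
\sum_i\delta(\cC_i)\le4\delta-2\eta .
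\end{equation}

\emph{Step 2: a strict gain.} Apply \eqref{eq:BSG}, conditionally on $(X,T,\bar R,L_1)$, to $A=Y_1+Y_3$ and $B=Y_2+Y_3$, and average. Here $A=L_3$ and $A+B=L_2$. Given $L_2$, the vector $B$ is a translate of $A$, so the left-hand side averages to $\delta^\circ(\cC_3)$. Since the four copies are exchangeable,
\[
\hat H(A|L_1)=\hat H(B|L_1)=\hat H(L_2|L_1),\qquad\hat I(A;B|L_1)=\eta .
\]
We conclude that $\delta^\circ(\cC_3)\le3\eta$.

Put $e_i=\min\{\delta(\cC_i),\delta^\circ(\cC_i)\}$. If $\eta\ge\delta/6$, then \eqref{eq:average} and concavity give $\frac14\sum_i\sqrt{e_i}\le\sqrt{11\delta/12}$. Otherwise $e_3\le\delta/2$. The function $e\mapsto\sqrt e+3\sqrt{(4\delta-e)/3}$ increases on $[0,\delta]$, so in this case
\[
\frac14\sum_i\sqrt{e_i}\le\frac14\Big(\sqrt{1/2}+3\sqrt{7/6}\Big)\sqrt\delta .
\]
In both cases,
\begin{equation}\label{eq:gain}
\frac14\sum_i\sqrt{e_i}\le0.99\sqrt\delta .
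\end{equation}

\emph{Step 3: return to reduced configurations.} Fix $i$ and write $\cC_i=(X,T,S,L_i)$. Since $\cC$ is reduced, $\bar R$ is independent of $(X,T)$. Hence
\[
I(X;S|T)=\sum_{k<i}\gamma(\cC_k)\le4\gamma .
\]
For an integer $b\ge1$, take conditionally independent copies $S_1,\dots,S_b$ of $S$ given $(X,T)$. Put $\widetilde T=(T,S_1,\dots,S_b)$, and let $\widetilde R$ be uniform on $[b]$ and independent of $(X,\widetilde T)$. Draw $\widetilde Y$ from the conditional law of $L_i$ given $(X,T,S)$, evaluated at $S=S_{\widetilde R}$.

The configuration $\widetilde\cC_i=(X,\widetilde T,\widetilde R,\widetilde Y)$ is reduced, and $(X,T,S_{\widetilde R},\widetilde Y)$ has the law of $\cC_i$. Since further conditioning cannot increase entropy, it follows that
\[
h(\widetilde\cC_i)=h(\cC_i),\qquad
\gamma(\widetilde\cC_i)\le\gamma(\cC_i),\qquad
\delta(\widetilde\cC_i)=\Big(1-\frac1b\Big)\delta(\cC_i)+\frac1b\,\delta^\circ(\cC_i).
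\]
Conditional independence also gives $I(X;\widetilde T)\le I(X;T)+4b\gamma$.

Take $b=1$ if $e_i=\delta^\circ(\cC_i)$, and $b=100$ otherwise. Then $\delta(\widetilde\cC_i)\le1.01e_i$. As $0.99\sqrt{1.01}<0.995$, the lemma follows from \eqref{eq:chain} and \eqref{eq:gain}.
\end{proof}

\begin{proposition}\label{prop:subspace}
Let $\lambda$ be a probability measure on $\F_2^m$. Let $(X,Y)$ be an invariant pair with $D(X\|\lambda)+I(X;Y)\le\Gamma$, where $\Gamma\ge1$. There is a random affine subspace $\mathcal A$ such that
\[
\E\dim\mathcal A\le H(Y)+C\Gamma,\qquad
\E\log\frac1{\lambda(\mathcal A)}\le C\Gamma\log(2m).
\]
\end{proposition}

\begin{proof}
Put $h=H(Y|X)\le H(Y)$. Start from $(X,Y)$ with constant $T$ and $R$, and apply Lemma~\ref{lem:step} recursively to depth $s$. Since $\delta\le m$ always holds, the average of $\delta$ over the $4^s$ resulting configurations is at most $0.995^sm$. This is at most $1$ for some $s\le C\log(2m)$. The average of $\gamma$ is at most $\Gamma$ at every depth, so the average cost is at most $400s\Gamma$.

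Choose one of these configurations uniformly and independently of $X$. From now on, let $T$ denote this choice together with the variables $T$ and $R$ of the chosen configuration, and let $Y$ be its last component. The configurations are reduced, so including $R$ costs nothing. The law of $X$ is unchanged, the pair $(X,Y)$ is invariant given $T$, and
\begin{gather*}
H(Y|X,T)=h,\qquad I(X;Y|T)\le\Gamma,\\
I(X;T)\le400s\Gamma,\qquad\E\,d[Y_{X,T};Y_{X,T}]\le2 .
\end{gather*}
By \eqref{eq:PFR}, there are subspaces $W_{x,t}$ such that $W=W_{X,T}$ satisfies
\begin{equation}\label{eq:W}
H(Y\bmod W\,|\,X,T)\le22,\qquad\E\dim W\le h+22 .
\end{equation}

The subspace $W$ may carry much information about $X$, so we resample it. Put $Y^0=Y$ and $Y^1=Y+X$. Given $(X,T,Y)$, draw $X^0$ and $X^1$ independently, with $X^b$ drawn from the conditional law of $X$ given $(T,Y)$, evaluated at $(T,Y^b)$. For $b=0,1$, both $(X,T,Y^b)$ and $(X^b,T,Y^b)$ have the law of $(X,T,Y)$. Moreover,
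\begin{equation}\label{eq:resample}
I(X^b;X,Y|T)=I(X^b;Y^b|T)\le\Gamma .
\end{equation}
Let $W^b=W_{X^b,T}$. The classes of a vector modulo $W$ and modulo $W^b$ determine its class modulo $W\cap W^b$. Thus \eqref{eq:resample} and \eqref{eq:W} give
\[
h-\Gamma\le H(Y^b|X,X^b,T)\le44+\E\dim(W\cap W^b).
\]
It follows that
\[
\E\dim(W^0+W^1)\le\E\dim W+\sum_{b=0}^1\E\big[\dim W^b-\dim(W\cap W^b)\big]\le h+2\Gamma+154 .
\]

Let $\mathcal A=X+W^0+W^1$. Since $X=Y^0+Y^1$, the first bound in \eqref{eq:W} gives $H(\mathcal A|T,X^0,X^1)\le44$. The conditional independence of $X^0$ and $X^1$, together with \eqref{eq:resample}, gives $I(X,Y;X^0,X^1|T)\le2\Gamma$. Hence
\[
I(X;\mathcal A)\le400s\Gamma+2\Gamma+44 .
\]
A law supported on a set $a$ has relative entropy at least $\log(1/\lambda(a))$ with respect to $\lambda$. As $X\in\mathcal A$, we obtain
\[
\E\log\frac1{\lambda(\mathcal A)}\le D(X\|\lambda)+I(X;\mathcal A)\le C\Gamma\log(2m).\qedhere
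\]
\end{proof}

By Corollary~\ref{cor:first} and \eqref{eq:duality}, Theorem~\ref{thm:quasi} is a consequence of the following statement, which involves no state.

\begin{theorem}
Let $g$ be the commutation graph of a family of Pauli strings on $n\ge1$ qubits. If $\sigma(g,\alpha)\ge\epsilon$ for every $\alpha$, then
\[
\omega(g,\alpha)\ge(\epsilon/2)^{C\log^2(2n)}\qquad\text{for every }\alpha .
\]
\end{theorem}

\begin{proof}
Fix $\alpha$ and put $\ell=\log(2/\epsilon)\ge1$. Suppose that $n\ge C_1\ell$, where $C_1$ is a large absolute constant. Lemma~\ref{lem:pair} and Proposition~\ref{prop:subspace} give a random affine subspace $\mathcal A\subset\F_2^{2n}$ with
\[
\E(\dim\mathcal A+1)\le1.35\,n,\qquad\E\log\frac1{\lambda(\mathcal A)}\le C\ell\log(2n).
\]
By Markov's inequality, $\dim\mathcal A+1$ exceeds $1.8n$ with probability at most $3/4$. Likewise, $\log(1/\lambda(\mathcal A))$ exceeds $5C\ell\log(2n)$ with probability at most $1/5$. Taking the linear span of a realization for which neither happens, we find a subspace $U$ with
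\[
\dim U\le1.8\,n,\qquad\lambda(U)\ge2^{-5C\ell\log(2n)}.
\]

Let $g'$ be the subgraph induced by the strings with labels in $U$, and condition $\alpha$ on its vertex set. By the preliminaries of Section~\ref{sec:graphon}, $g'$ is the commutation graph of a family on at most $0.9n$ qubits. By \eqref{eq:moments}, the parameter $\sigma$ depends only on the weighted graph. The new family therefore satisfies the hypothesis with the same $\epsilon$.

After at most $7\log(2n)$ such steps, fewer than $C_1\ell$ qubits remain. A single label then carries at least a fraction $4^{-C_1\ell}$ of the remaining weight. The vertices with that label form a clique of $g$. Multiplying the losses gives the result.
\end{proof}

\section{Clifford measurements}\label{sec:clifford}

We give three consequences of the colouring bounds. The first two follow the reductions of \cite{KGKB}, which we include for completeness.

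\begin{corollary}
The expectations of any $M\ge2$ Pauli strings in an unknown $n$-qubit state can be estimated to within $\epsilon$, with probability at least $0.99$, from
\[
O\Big(\big(\epsilon^{-4}+\epsilon^{-2}\chi(n,\epsilon/2)\big)\log M\Big)
\]
copies, using only Clifford measurements on one or two copies at a time. This number is $O_\epsilon(\log M)$ uniformly in $n$, and it is at most $(2/\epsilon)^{O(\log^2(2n))}\log M$.
\end{corollary}

\begin{proof}
All operators $P\otimes P$ are diagonal in the Bell basis. By Hoeffding's inequality, $O(\epsilon^{-4}\log M)$ Bell measurements estimate each of the $M$ numbers $\tr(\rho P)^2$ to within $\epsilon^2/4$, with high probability. Let $B$ consist of the strings whose estimate is at least $\epsilon^2/2$. Outside $B$ we may output $0$.

Since $B\subset B_{\epsilon/2}(\rho)$, some random commuting subset of $B$ contains each element with probability at least $1/\chi(n,\epsilon/2)$. Its law can be found from the graph of $B$ by linear programming. On each further copy, measure an independent sample of this subset. After $O(\epsilon^{-2}\chi(n,\epsilon/2)\log M)$ copies, with high probability every element of $B$ has been measured $\Omega(\epsilon^{-2}\log M)$ times. The empirical means then have the required accuracy.
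\end{proof}

\begin{corollary}
Every $n$-qubit state has a classical description of $O(n^3\epsilon^{-2}\chi(n,\epsilon))$ bits from which any Pauli expectation can be recovered to within $\epsilon$, in time polynomial in the length of the description. The length is $O_\epsilon(n^3)$, and it is $2^{O(\log^3n)}$ when $1/\epsilon$ is polynomial in $n$.
\end{corollary}

\begin{proof}
Since $|B_\epsilon(\rho)|\le4^n$, sampling from a fractional colouring covers $B_\epsilon(\rho)$ by $O(n\chi(n,\epsilon))$ maximal commuting sets of strings. For each set, store $n$ generators and $O(n/\epsilon^2)$ outcomes of their joint measurement. By Hoeffding's inequality, these outcomes can be chosen so that the empirical means are accurate for all $2^n$ strings in the set. Given $P$, test by Gaussian elimination whether it lies in one of the sets. Output the corresponding empirical mean if it does, and $0$ otherwise.
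\end{proof}

A family $(P_i)$ is \emph{jointly measurable with sharpness $\eta\in[0,1]$} if there are a POVM $(E_k)$ and numbers $m_{ik}\in[-1,1]$ with $\sum_km_{ik}E_k=\eta P_i$ for all $i$. General measurements can achieve a larger sharpness than stabilizer measurements \cite{MFP}. The loss can be bounded independently of the family.

\begin{corollary}
If a family of Pauli strings is jointly measurable with sharpness $\eta$, then sharpness $\varphi(\eta)$ is achieved by measuring a random commuting subfamily.
\end{corollary}

\begin{proof}
Discard zero effects, and put $p_k=\tau(E_k)$ and $\rho_k=E_k/\tr E_k$. Then $\sum_kp_k=1$ and
\[
\eta=\sum_km_{ik}\,\tau(E_kP_i)\le\sum_kp_k|\tr(\rho_kP_i)| .
\]
Choose $k$ with probability $p_k$, and then choose the clique $K$ given by Theorem~\ref{thm:main} for $\rho_k$. By convexity, $\Prob(i\in K)\ge\varphi(\eta)$. Randomly deleting elements makes this an equality. Measure the strings in $K$, and output a fair sign for the others.
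\end{proof}

\section{Examples}\label{sec:examples}

The first example is a law of large numbers in operator norm that accompanies the central limit theorem of \cite{CSY}. We write $K_k$ for the complete graph on $k$ vertices.

\begin{example}
Let $g_N$ be the commutation graphs of families of $N$ Pauli strings. Suppose that $g_N$ converges to a $[0,1]$-valued graphon $u$, in the sense that all homomorphism densities converge. If $\inf_kt(K_k,u)^{1/k}=0$, then
\[
\max_{s\in\{\pm1\}^N}\Big\|\sum_is_iP_i\Big\|=o(N).
\]
The hypothesis holds, for instance, when $\sup u<1$.
\end{example}

\begin{proof}
Cliques of size at least $aN$ along a subsequence would give $t(K_k,u)\ge a^k$ for all $k$. Hence $\omega(g_N,\alpha)\to0$ for the uniform weights. Apply Proposition~\ref{prop:tail} and Corollary~\ref{cor:first}.
\end{proof}

For uniform weights, the standard estimate is $\sigma^2\le\vartheta(\bar g)/N$, where $\vartheta$ is the Lov\'asz number \cite{HO,XSW}. The next example shows that Proposition~\ref{prop:tail} does not follow from it.

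\begin{example}\label{ex:FR}
Let $8$ divide $m$, and put $N=2^m$. Take Pauli strings $P_x$, $x\in\{\pm1\}^m$, that anticommute exactly when $\langle x,y\rangle=-m/2$. Then $\vartheta(\bar g)\ge N/3$, whereas $\sigma(g,\alpha)^2=O(1/\log N)$ for the uniform weights.
\end{example}

\begin{proof}
Such strings exist because every alternating form over $\F_2$ is the pullback of a standard symplectic form. The vectors $x/\sqrt m$ are a strict vector $3$-colouring of $\bar g$, so $\vartheta(g)\le3$. The inequality $\vartheta(g)\vartheta(\bar g)\ge N$ of \cite{Lovasz} gives the first claim.

By the theorem of Frankl and R\"odl \cite{FR}, a subset of the cube avoiding the Hamming distance $3m/4$ has density at most $e^{-c_0m}$, for an absolute $c_0>0$. Thus $\varphi(\sigma)\le e^{-c_0m}$, and \eqref{eq:philower} gives $\sigma^2=O(1/m)$.
\end{proof}

The last example indicates what a bound with an absolute exponent would contain.

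\begin{example}
Let $\rho$ be a pure state on $n$ qubits, and let $\eta=2^{-n}\sum_P\tr(\rho P)^4$. Some stabilizer state has fidelity at least
\[
\frac{\eta}{2\,\chi\big(n,\sqrt{\eta/2}\big)}
\]
with $\rho$.
\end{example}

\begin{proof}
The weights $\alpha_P=2^{-n}\tr(\rho P)^2$ add up to one, and $\sum_P\alpha_P\tr(\rho P)^2=\eta$. Hence $B_\epsilon(\rho)$ has weight at least $\eta/2$ for $\epsilon=\sqrt{\eta/2}$. By \eqref{eq:duality}, some maximal commuting set has weight at least $\eta/(2\chi(n,\epsilon))$. By Parseval's identity, this weight is the sum of the squared fidelities of $\rho$ with the vectors of the common eigenbasis. That sum is at most the largest of these fidelities.
\end{proof}

A bound $\chi(n,\epsilon)=O(\epsilon^{-\kappa})$ would therefore imply a polynomial inverse theorem for stabilizer fidelity. Such a theorem is known, and the proofs in \cite{ABD,BDH} go through the polynomial Freiman--Ruzsa theorem.

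\end{document}
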